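\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\T}{\mathcal{T}}

\title{A short proof of Shankar's theorem on $p$-curvature and simple closed loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shankar proved that a connection on a generic curve whose $p$-curvature vanishes for almost all $p$ has monodromy of finite order about each simple closed loop. We give a short proof, for every genus and any number of punctures. Gauss's lemma extends the connection to a degenerate fiber, and Katz's local monodromy theorem is then applied to the Taylor polynomials of the connection along that fiber.
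\end{abstract}

\tableofcontents

\section{Introduction}
The $p$-curvature conjecture of Grothendieck and Katz proposes to recognise linear differential equations with finite monodromy from their reductions modulo primes.

Let $C$ be a smooth connected complex curve and $(V,\nabla)$ an algebraic vector bundle with connection on $C$. Choose a model of these data over a finitely generated subring $R\subset\C$. Modulo a prime $p$, the obstruction to having a full set of solutions is a linear operator, the $p$-curvature.

\begin{Conjecture}[Grothendieck--Katz]
If the $p$-curvature of $(V,\nabla)$ is zero for all but finitely many $p$, then its monodromy group is finite.
\end{Conjecture}

Katz \cite{Katz} showed that under this hypothesis a small loop about a puncture acts with finite order. Call a proper curve of genus $g$ \emph{generic} if the classifying map from $\Spec R_\Q$ to the moduli space of genus $g$ curves over $\Q$ is dominant. The purpose of this paper is to give a simple proof of the main theorem of \cite{Shankar}:

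\begin{Theorem}[Shankar]\label{gen}
Let $C$ be a generic smooth proper curve of genus $g$, and suppose that the $p$-curvature of $(V,\nabla)$ is zero for all but finitely many $p$. Then every simple closed loop on $C$ has monodromy of finite order.
\end{Theorem}

The same argument gives the two results of \cite{Shankar} on open curves, which we state together. A curve of genus $g$ with $d$ labelled punctures is generic if $\Spec R_\Q\to\M_{g,d}$ is dominant.

\begin{Theorem}[Shankar]\label{genpts}
Theorem \ref{gen} also holds for a generic curve of genus $g$ with $d\geq0$ punctures, whenever $2g-2+d>0$.
\end{Theorem}

As in \cite{Shankar}, where the idea is attributed to Emerton and Kisin, we degenerate the curve so that the loop is pinched to a node. Shankar then proves a form of the $p$-curvature conjecture for rigid-analytic annuli, and compares rigid solutions with holomorphic ones. He points out that Katz's theorem does not apply on these annuli, where functions can involve infinitely many negative powers of the coordinate.

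We work instead on a Zariski open part of one component of the nodal fiber, for which the node is a puncture. The argument has three parts.
\begin{enumerate}
\item The connection extends to this open set. Indeed, modulo $p$ the associated scalar differential operator is a monic factor of $D^p$, where $D$ stands for $d/dx$. By Gauss's lemma its coefficients have no pole along the fiber.
\item Expand the connection in the parameters $t$ of the family and truncate modulo $(t)^k$. The result is an ordinary algebraic connection, of larger rank, on the special fiber. By Katz's theorem the monodromy $M(t)$ about the puncture has finite order modulo $(t)^k$ for every $k$. This forces $M(t)$ to have finite order.
\item Taking a direct image, we may suppose that the connection is defined over a dense open part of the moduli space. The identity theorem on Teichm\"uller space then carries the result from the boundary back to $C$.
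\end{enumerate}
Apart from standard facts about curves and their moduli, we use only Katz's theorem and the existence of cyclic vectors. Both are also used in \cite{Shankar}. We need no rigid geometry, no infinite sequence of changes of basis, and no separate treatment of the different boundary divisors or of genus two. Nor do we need the algebraicity theorem of \cite{Bost}, which \cite{Shankar} uses in genus one.

The closest earlier work besides \cite{Shankar} is that of Patel, Shankar and Whang \cite{PSW}. The fact that a cyclic basis gives an integral model was proved for annuli in \cite[\S3.1]{Shankar}, by estimating the terms in an expansion of the $p$-curvature. The algebraic statement in the first part above is essentially \cite[Theorem 1.5]{PSW}. Our contribution there is the short proof, whose two ingredients are classical: divisibility of $D^p$ as a criterion for zero $p$-curvature (see the survey \cite{BCR}), and Gauss's lemma for differential operators (compare \cite[Chapter 6]{Kedlaya}).

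The second part also has precedents. Monodromy is studied modulo powers of a parameter in \cite[\S4]{Shankar}. In \cite[Theorems 1.7 and 1.8]{PSW}, infinitesimal deformations of a connection are viewed as self-extensions. Combined with the solvable case of the conjecture \cite{Andre,Bost,CC}, this shows that finiteness of the whole monodromy group spreads from one fiber to the others. We use the same point of view for a single loop about a puncture, where Katz's theorem suffices and nothing need be known about the rest of the group.

In \S2 we state the technical result, Theorem \ref{tech}, and deduce Theorems \ref{gen} and \ref{genpts} from it. The first two parts above are carried out in \S3 and \S4, and are combined in \S5 to prove Theorem \ref{tech}. In \S6 we record a consequence for arbitrary nodal degenerations.

\section{Statement of the main result}
Varieties are over $\C$. The words ``near'', ``ball'' and ``loop'' refer to the analytic topology. A \emph{smooth family} is a smooth morphism $X\to B$ of relative dimension one, with $B$ a smooth variety. Its fibers $X_b$ need not be proper or connected. A \emph{connection on $X/B$} is an algebraic vector bundle on $X$ with a connection relative to $B$.

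\subsection{$p$-curvature}\label{pcurv}
A \emph{coordinate} on $X/B$ is a function $x$ such that $dx$ generates $\Omega^1_{X/B}$. Coordinates exist Zariski locally, and we write $\partial=d/dx$. In characteristic $p$, the $p$-curvature is given by the $\Oo_X$-linear operator $\nabla(\partial)^p-\nabla(\partial^p)$. The derivation $\partial^p$ kills $x$ and is therefore zero, so this operator is simply $\nabla(\partial)^p$.

\begin{definition}
A connection on $X/B$ has vanishing $p$-curvatures if all the data have a model over a finitely generated subring $S\subset\C$ whose reduction modulo every maximal ideal of $S$ has zero $p$-curvature.
\end{definition}

We may always adjoin finitely many complex numbers to $S$, and any two models become isomorphic after doing so. In particular, we can invert finitely many primes and make the model of $X$ smooth over $\Z$. It is then reduced modulo each $p$, so vanishing can be tested at closed points. Thus the definition agrees with the condition in the introduction.

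By enlarging $S$, we see that the property is preserved by restriction to open subsets of $X$ and by base change along any morphism $B'\to B$ of smooth varieties. If $B'\to B$ is finite \'etale, it is also preserved by direct image along $X\times_BB'\to X$, because the direct image has the same sections and the same operator $\nabla(\partial)$.

\subsection{Loops in families}\label{loops}
\begin{definition}
Let $C$ be a smooth curve with smooth compactification $\overline C$. A loop on $C$ is peripheral if it is freely homotopic to a small circle about a point of $\overline C\setminus C$.
\end{definition}

The following is the case of exponent one of \cite[Theorem 13.0]{Katz}.

\begin{Theorem}[Katz]\label{katz}
A connection with vanishing $p$-curvatures on a smooth complex curve has monodromy of finite order about each peripheral loop.
\end{Theorem}

Let $X\to B$ be a smooth family and $\gamma$ a loop in $X_{b_0}$. A submersion is differentiably a product near any compact subset of a fiber. Hence $\gamma$ can be moved continuously to loops $\gamma_b\subset X_b$ for $b$ near $b_0$, and so can any homotopy of $\gamma$. Up to free homotopy, two such families of loops agree near $b_0$.

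Solutions of linear differential equations depend holomorphically on parameters. So, given a connection, the monodromy about $\gamma_b$ is represented locally in $b$ by a holomorphic matrix $M(b)$, and the condition $M(b)^N=I$ defines a closed analytic set. This gives the following \emph{identity principle}. In a holomorphic family of connections over a connected complex manifold, with a continuously varying free homotopy class of loops in the fibers, the equation $M^N=I$ holds everywhere once it holds on a non-empty open set. We will use it together with the fact that removing a proper closed analytic subset does not disconnect a complex manifold.

Peripheral loops arise from nodes as follows. Let $\overline X\to B$ be a flat family of curves, and let $X$ be the locus where it is smooth. Near a node of $\overline X_{b_0}$, the family has the form
\[
yz=h(b),\qquad |y|,|z|<1,\qquad h(b_0)=0.
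\]
The circle $\delta=\{|y|=1/2,\ z=0\}$ is peripheral in $X_{b_0}$. In a nearby smooth fiber, $\delta_b$ is a core circle of the annulus $|h(b)|<|y|<1$; it is called the \emph{vanishing loop}. If the family is proper and the node is the only singularity of $\overline X_{b_0}$, then $\overline X_{b_0}$ is obtained topologically from $\overline X_b$ by collapsing $\delta_b$ to a point, compatibly with any marked points \cite[Chapter X, \S9]{ACG}.

\subsection{The generic curve}
The technical result is a version of Katz's theorem with parameters, in which the connection need not be defined on the special fiber.

\begin{Theorem}\label{tech}
Let $X\to B$ be a smooth family, $U\subset B$ a dense Zariski open subset, and $(V,\nabla)$ a connection on $X_U/U$ with vanishing $p$-curvatures. Let $b_0$ be any point of $B$, and let $\gamma$ be a peripheral loop in $X_{b_0}$. Then there is an integer $N\geq1$ such that the monodromy about $\gamma_b$ has order dividing $N$ for all $b\in U$ near $b_0$.
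\end{Theorem}

We now deduce the theorems of the introduction. Let $\Sigma$ be a surface of genus $g$ with $d$ labelled punctures, where $2g-2+d>0$, and let $\M$ be the moduli stack $\M_{g,d}$ over $\C$. We recall two facts; see \cite{DM,Knudsen} and \cite[Chapters XII and XV]{ACG}.
\begin{enumerate}
\item The stack $\Mbar$ of stable $d$-pointed curves of genus $g$ is a smooth irreducible Deligne--Mumford stack, in which $\M$ is open. In particular, each stable curve occurs in a family over a smooth connected variety $W$ for which $W\to\Mbar$ is \'etale.
\item A \emph{marking} of a punctured curve is an isotopy class of homeomorphisms from $\Sigma$ to the curve that preserve the orientation and the labels. Marked curves are parametrised by a connected complex manifold, the Teichm\"uller space $\T$, and $\T\to\M^{\mathrm{an}}$ is a surjective local isomorphism. Thus, if $W\to\M$ is \'etale, a marking of the fiber at $w$ identifies a neighbourhood of $w$ with an open subset of $\T$.
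\end{enumerate}

\begin{proof}[Proof of Theorem \ref{genpts}]
Let $\Sigma$ be the surface underlying $C$, and let $\gamma\subset\Sigma$ be a simple closed loop, which after an isotopy we may take to be smooth. If $\gamma$ bounds a disc with at most one puncture, then it is null-homotopic or Theorem \ref{katz} applies. Otherwise, collapsing $\gamma$ gives the topological type of a stable $d$-pointed curve with one node. Fix a stable curve $C_0$ of this type.

\smallskip\noindent\emph{Step 1: Passing to the moduli space.}
By generic smoothness, we may localise $R$ so that $\Spec(R\otimes_\Z\C)\to\M$ is smooth. Over the source we have a family of punctured curves and a connection with vanishing $p$-curvatures, which we still call $V$. The inclusion $R\subset\C$ defines a point $s$ at which we recover the given curve and connection. Choose a smooth locally closed subvariety $B$ through $s$ whose tangent space at $s$ is complementary to that of the fiber of the map to $\M$. After shrinking $B$, the map $\phi:B\to\M$ is \'etale.

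Being generically finite, $\phi$ is finite over a dense open substack $U\subset\M$. Taking the direct image of $V$ gives a connection $V'$ on the universal punctured curve over $U$. On the curve at $u\in U(\C)$ it is
\begin{equation}\label{sum}
V'_u=\bigoplus_{b\,\in\,B\times_\M\{u\}}V_b .
\end{equation}
By \S\ref{pcurv}, the pullback of $V'$ to any smooth variety over $U$ has vanishing $p$-curvatures.

Let $\T_U$ be the preimage of $U$ in $\T$. Its complement is a proper closed analytic subset, so $\T_U$ is connected and dense. Each curve parametrised by $\T_U$ carries the connection $V'$ and, through its marking, the free homotopy class of $\gamma$.

\smallskip\noindent\emph{Step 2: Near the boundary.}
Choose an \'etale map $W\to\Mbar$ as in Fact 1, with $C_0$ the fiber at $w_0$. Remove the nodes and the marked points from the family over $W$ to obtain a smooth family $X\to W$. The preimage $W_U$ of $U$ is dense in $W$, and $V'$ is defined over it. Apply Theorem \ref{tech} to the peripheral loop $\delta\subset X_{w_0}$ of \S\ref{loops}. We obtain $N$ such that the monodromy of $V'$ about the vanishing loop $\delta_w$ has order dividing $N$ for all $w\in W_U$ near $w_0$.

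Fix such a $w$. Cutting $X_w$ along $\delta_w$ and cutting $\Sigma$ along $\gamma$ give pieces with the same genera and the same labelled punctures, since both are read off from $C_0$. By the classification of surfaces \cite[\S1.3]{FM}, some marking of $X_w$ takes $\gamma$ to $\delta_w$ or its inverse. This marking identifies a neighbourhood of $w$ with an open subset of $\T_U$, on which the monodromy of $V'$ about $\gamma$ has order dividing $N$.

\smallskip\noindent\emph{Step 3: Returning to $C$.}
By the identity principle, the same holds on all of $\T_U$. The identity marking of $C$ identifies a neighbourhood of $s$ in $B$ with an open subset of $\T$. By \eqref{sum}, the monodromy $M(b)$ of $V_b$ about $\gamma_b$ satisfies $M(b)^N=I$ at those points of this neighbourhood that lie over $U$. These points are dense, so $M(s)^N=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
For $g\geq2$, take $d=0$ in Theorem \ref{genpts}. For $g=0$, every loop is null-homotopic. For $g=1$, remove a point not on the given loop, enlarging $R$ so that the point is defined over it. The $j$-invariant of $C$ is transcendental, so the punctured curve is generic and Theorem \ref{genpts} applies with $d=1$.
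\end{proof}

\section{Extension to an integral model}
For a commutative ring $A$ with a derivation $\partial$, let $A[D]$ be the ring of formal polynomials $\sum a_iD^i$, multiplied by the rule $Da=aD+\partial(a)$. Leading coefficients multiply in this ring. Hence one can divide with remainder by a monic element, and $A[D]$ has no zero divisors if $A$ is an integral domain.

\begin{Lemma}[Gauss's lemma]\label{gauss}
Let $A$ be an integral domain with a derivation $\partial$, and let $q\in A$ be a non-zero element such that $\partial q=0$ and $A/q$ is an integral domain. If $Q,L\in A[1/q][D]$ are monic and $QL\in A[D]$, then $L\in A[D]$.
\end{Lemma}

\begin{proof}
Take $i,j\geq0$ minimal such that $q^iQ$ and $q^jL$ lie in $A[D]$. Neither is zero modulo $q$: this follows from minimality if the exponent is positive, and from monicity if it is zero. Since $q$ is central and $(A/q)[D]$ has no zero divisors, their product $q^{i+j}QL$ is non-zero modulo $q$. Therefore $i=j=0$.
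\end{proof}

\begin{Proposition}\label{extend}
Let $X\to B$ be a smooth family, $E\subset B$ a smooth divisor, and $Z$ an irreducible component of $X_E$. Let $(V,\nabla)$ be a connection with vanishing $p$-curvatures on a dense Zariski open subset of $X$. Then there is a Zariski open set $X'\subset X$ meeting $Z$ such that $(V,\nabla)$ is defined on $X'\setminus Z$ and extends from there to a connection on $X'/B$ with vanishing $p$-curvatures.
\end{Proposition}

\begin{proof}
Let $q$ be a local equation for $E$. Since $X_E$ is smooth, $q$ is a uniformiser at the generic point of $Z$. Take an irreducible affine neighbourhood $X'=\Spec A$ of this point, so small that $A/q$ is the coordinate ring of $Z\cap X'$, that $V$ is defined over $A[1/q]$, and that there is a coordinate $x\in A$. We have $\partial q=0$, because $q$ comes from $B$.

Let $D$ act on $V$ as $\nabla(\partial)$, and let $n$ be the rank. The cyclic vector theorem \cite[II, Lemme 1.3]{Deligne} provides a rational section $v$ such that $v,Dv,\dots,D^{n-1}v$ is a basis over the fraction field of $A$. After shrinking $X'$ about the generic point of $Z$, it is a basis over $A[1/q]$. Let $L\in A[1/q][D]$ be the monic operator of degree $n$ with $Lv=0$. We claim that $L\in A[D]$.

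Choose a model of all these data over $S$, and write $\bar A$ for the reduction of the model of $A$ modulo a maximal ideal of $S$, of residue characteristic $p$. Geometric integrality and the non-vanishing of a function both spread out from the generic fiber \cite[\S\S9.5, 9.7]{EGA}. So, after inverting an element of $S$, the following hold at every maximal ideal:
\begin{enumerate}
\item $\bar A$ and $\bar A/q$ are integral domains, and $q\neq0$ in $\bar A$.
\item If a coefficient of $L$ is $a/q^j$ with $j>0$ and $a\in A\setminus qA$, then $a\neq0$ in $\bar A/q$.
\end{enumerate}
By the second property, it suffices to show that the reduction $\bar L$ lies in $\bar A[D]$. Divide in $\bar A[1/q][D]$:
\[
D^p=Q\bar L+L',\qquad \deg L'<n.
\]
The $p$-curvature vanishes, so $D^pv=0$, and hence $L'v=0$. As $v,\dots,D^{n-1}v$ is a basis, $L'=0$. Thus $D^p=Q\bar L$, with $Q$ necessarily monic, and Lemma \ref{gauss} proves the claim.

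It follows that the free $A$-module with basis $v,\dots,D^{n-1}v$ is stable under $\nabla(\partial)$. This is the required extension. Its $p$-curvatures vanish because they do so after inverting $q$, and $\bar A\subset\bar A[1/q]$.
\end{proof}

\section{Families of connections}
In this section we prove Theorem \ref{tech} for a connection that is defined on the special fiber.

\begin{Proposition}\label{jets}
Let $X\to B$ be a smooth family, $(V,\nabla)$ a connection on $X/B$ with vanishing $p$-curvatures, and $\gamma$ a peripheral loop in $X_{b_0}$. Then there is an integer $N\geq1$ such that the monodromy about $\gamma_b$ has order dividing $N$ for all $b$ near $b_0$.
\end{Proposition}

\begin{proof}
Let $C$ be the component of $X_{b_0}$ containing $\gamma$, and let $P$ be the puncture that $\gamma$ surrounds. We may replace $X$ by any Zariski neighbourhood of the generic point of $C$, since such a neighbourhood contains all sufficiently small circles about $P$.

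Let $t=(t_1,\dots,t_r)$ be local parameters for $B$ at $b_0$. Choose a rational function on $C$ with a simple zero at $P$, and lift it to an element $x$ of the local ring of $X$ at the generic point of $C$. After shrinking $X$, we may assume that $X$ is affine, $X_{b_0}=C$, the map $(x,t):X\to\mathbb A^{1+r}$ is \'etale, and $V=\Oo_X^n$. Write
\[
\nabla(\partial)=\partial+G,\qquad G\in M_n(\Oo(X)).
\]

Take $\gamma$ to be a small circle $|x|=\epsilon$ about $P$. The map $(x,t)$ is a local biholomorphism and is injective on the compact set $\gamma$. It therefore identifies a neighbourhood of $\gamma$ with the product of an annulus and a polydisc. On the universal cover of this product, let $Y(x,t)$ be the holomorphic matrix with
\[
\partial Y+GY=0,\qquad Y(\epsilon,t)=I.
\]
Its value after one turn around the circle is the monodromy matrix $M(t)$.

Fix $k\geq1$ and put $J=\C[t]/(t)^k$, where $(t)=(t_1,\dots,t_r)$. Since $(x,t)$ is \'etale, $\partial$ and the $\partial/\partial t_i$ are commuting derivations of $\Oo(X)$. Taylor expansion in $t$ thus defines a ring homomorphism
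\[
\tau:\Oo(X)\longrightarrow\Oo(C)\otimes_\C J,\qquad
\tau(f)=\sum_{|\alpha|<k}\frac{\partial^\alpha f}{\partial t^\alpha}\bigg|_C\,\frac{t^\alpha}{\alpha!},
\]
which commutes with $\partial$. Regard $J^n$ as a finite-dimensional complex vector space. Then
\[
\nabla_k(\partial)=\partial+\tau(G)
\]
is an algebraic connection on the trivial bundle $\Oo_C\otimes_\C J^n$ over the curve $C$.

This connection has vanishing $p$-curvatures. Indeed, $\nabla_k(\partial)\circ\tau=\tau\circ\nabla(\partial)$ on $\Oo(X)^n$, and the image of $\tau$ contains the basis of $J^n$ formed by the monomials $t^\alpha$ times the standard unit vectors. Both statements hold for a model over a sufficiently large ring $S$ containing $1/k!$. Modulo a maximal ideal of $S$, the linear operator $\nabla_k(\partial)^p$ therefore kills a basis, and so is zero.

The formula for $\tau$ also makes sense for holomorphic functions. Applying it to the equation for $Y$ shows that the horizontal sections of $\nabla_k$ along $\gamma$ are $\tau(Y)c$, with $c\in J^n$. Hence the monodromy of $\nabla_k$ about $\gamma$ is multiplication by $M(t)$ on $J^n$. By Theorem \ref{katz}, \emph{the matrix $M(t)$ has finite order modulo $(t)^k$ for every $k$.}

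In particular $M(0)$ has finite order, say $N$. Then $M(t)^N\equiv I\pmod{(t)}$, so $M(t)^N$ acts unipotently on $J^n$. A unipotent complex matrix of finite order is the identity. Thus $M(t)^N\equiv I\pmod{(t)^k}$ for every $k$, and since $M$ is holomorphic, $M(t)^N=I$.
\end{proof}

\section{Proof of the main technical result}
\begin{proof}[Proof of Theorem \ref{tech}]
If $b_0\in U$, apply Proposition \ref{jets}. Otherwise, let $\widetilde B$ be the blow-up of $B$ at $b_0$, and let $E$ be the preimage of $b_0$, a smooth irreducible divisor. We regard $U$ as a dense open subset of $\widetilde B$. Put $\widetilde X=X\times_B\widetilde B$, and let $C$ be the component of $X_{b_0}$ containing $\gamma$. Then $Z=C\times E$ is an irreducible component of $\widetilde X_E$.

Proposition \ref{extend} extends $(V,\nabla)$, with vanishing $p$-curvatures, to a Zariski open set $X'\subset\widetilde X$ meeting $Z$. Choose $e\in E$ such that $X'$ meets $C\times\{e\}$. Then $X'$ omits only finitely many points of this curve. After shrinking $\gamma$ towards its puncture, $\gamma\times\{e\}$ is therefore a peripheral loop in $X'_e$.

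Let $\Omega$ be a ball about $b_0$ over which the loops $\gamma_b$ are defined. Over a neighbourhood of $e$ in $\widetilde B$, their pullbacks lie in $X'$ and form a continuous family through $\gamma\times\{e\}$. By Proposition \ref{jets}, after shrinking this neighbourhood, the monodromy of the extension about these loops has order dividing a fixed $N$. The neighbourhood meets $\Omega\cap U$ in a non-empty open set, and over this set the extension agrees with $(V,\nabla)$. Since $\Omega\cap U$ is connected, the identity principle gives the conclusion for all $b\in\Omega\cap U$.
\end{proof}

This completes the proofs of Theorems \ref{gen} and \ref{genpts}.

\section{An application}
Theorem \ref{tech} involves no genericity assumption. It also gives the result of \cite[\S2.3]{Shankar} on loops that contract to a node, which we state over a smooth base.

\begin{Corollary}
Let $\overline X\to B$ be a flat family of curves over a smooth variety, smooth over a dense Zariski open set $U$. Let $(V,\nabla)$ be a connection on $\overline X_U/U$ with vanishing $p$-curvatures. Suppose that $\gamma^a$, $0\leq a<1$, is a continuous family of loops in fibers over $U$ that converges uniformly to a node of some fiber as $a\to1$. Then the monodromy about $\gamma^0$ has finite order.
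\end{Corollary}

\begin{proof}
Let $\beta(a)\in U$ be the point below $\gamma^a$. Apply Theorem \ref{tech} to the smooth locus of the family and the loop $\delta$ at the node, obtaining $N$. For $a$ close to $1$, the loop $\gamma^a$ lies in the annulus described in \S\ref{loops}, so it is homotopic to a power of the vanishing loop. Hence $M^N=I$ for the loops obtained by moving $\gamma^a$ to all nearby fibers. Now apply the identity principle along a finite chain of small balls covering the path $\beta|_{[0,a]}$.
\end{proof}

\end{document}
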